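\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Ig}{I_{\rm gmm}}
\newcommand{\fro}[1]{\|#1\|_{\rm F}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The Minimax Clustering Exponent of the Low-Rank Mixture Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
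In the low-rank mixture model (LrMM), $n$ noisy $d_1\times d_2$ matrices are grouped around $K$ unknown centers of rank at most $r$ and separation $\Delta$. Lyu and Xia showed that a low-rank Lloyd's algorithm reaches the error rate $\exp(-\Delta^2/8)$ under conditions involving the condition numbers and smallest singular values of the centers. We prove this rate for the same iteration with no assumption on singular values. For Gaussian noise our separation condition is optimal in every parameter, and a polynomial-time initialization needs only a separation condition as well. We then treat smaller separations, where $\exp(-\Delta^2/8)$ is no longer the optimal rate. For Gaussian noise, fixed $K$ and $r=o(d_1\wedge d_2)$, the minimax risk has a sharp phase transition. We find its exact exponent above the transition and the order of the exponent below it. For square matrices and $K\ge3$ clusters of size at least $m$, the transition is at $\Delta^2=2rd/m$ and the exponent above it is $(\Delta^2-2rd/m)^2/(8\Delta^2)$.
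\end{abstract}

\section{Introduction}

Multi-layer networks, EEG recordings and trade flows all produce samples of matrices that one wishes to cluster, and the mean matrices are often of low rank. The \emph{low-rank mixture model} (LrMM) of \cite{LX} describes such data. One observes $n$ matrices of size $d_1\times d_2$, $d_1\ge d_2$, each a noisy copy of one of $K$ centers of rank at most $r$. Distinct centers are at Frobenius distance at least $\Delta$, and each cluster has at least $m=\alpha n/K$ members.

Without the rank constraint this is the Gaussian mixture model (GMM) in dimension $p=d_1d_2$, which is now well understood. Lloyd's algorithm attains the error rate $\exp(-\Delta^2/8)$ when the centers can be estimated accurately \citep{LZ,GZ}. For smaller $\Delta$ the exponent is of order $\Delta^4/(\Delta^2+p/m)$ \citep{GV,EGV}. Sharp constants are due to \cite{Nd} and \cite{AFW} for two symmetric components, to \cite{CY21} for exact recovery, and to \cite{CY26} for partial recovery with several clusters of unequal sizes.

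For LrMM, the best clustering guarantees that we know of remain those of \cite{LX}. Their main theorem gives the rate $\exp(-(1-o(1))\Delta^2/8)$ for a well-initialized low-rank Lloyd's algorithm when
\begin{equation}\label{eq:LX}
\Delta^2\gg \alpha^{-1}(\kappa_0^2\vee Kr)\,Kr\,(d_1/n+1).
\end{equation}
Here $\kappa_0$ is the ratio of the largest to the smallest nonzero singular value among all centers. Their initialization further needs a lower bound on a tensor signal strength $\Lambda_{\min}$, and pays for the ratio $\gamma$ of the largest to the smallest separation. They suggest that $\kappa_0$ and $\gamma$ may be unavoidable. They also ask whether $\Delta$ can be lowered from the scale $n^{-1/2}$ to the scale $n^{-1/4}$, as it can under GMM. Their minimax lower bound does not involve $r,d_1,d_2$, and so does not decide this.

Our contributions are as follows. First, we show that under Gaussian noise the same iteration attains the same rate as soon as
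\begin{equation}\label{eq:ours}
\Delta^2\gg \log(eK/\alpha)+\frac{Krd_1}{\alpha n},
\end{equation}
whatever the singular values of the centers. Sub-Gaussian noise costs a factor $\log(eK/\alpha)$. Second, we give a polynomial-time initialization free of $\Lambda_{\min}$, $\kappa_0$ and $\gamma$. Third, we prove a dimension-dependent lower bound, which shows that \eqref{eq:ours} cannot be weakened.

Our main result describes the minimax risk when \eqref{eq:ours} is not assumed. Let $K$ be fixed and $r=o(d_2)$. Put $\nu=2/m$, with a small change when $K=2$, and $\zeta=\Delta^2/(\nu r\sqrt{d_1d_2})$. For $\zeta>1$ the minimax risk is
\[
\exp\Big(-(1+o(1))\,\frac{(1-\zeta^{-2})^2\,\Delta^6}{8(\Delta^2+\nu rd_1)(\Delta^2+\nu rd_2)}\Big)
\]
whenever the exponent diverges. For $\zeta<1$, low-rankness improves the GMM exponent by at most a constant factor. This settles the question about the scale $n^{-1/4}$.

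Section~\ref{sec:method} describes the model and the algorithms. Section~\ref{sec:main} contains the results on the rate $\exp(-\Delta^2/8)$, and Section~\ref{sec:phase} the phase transition. Section~\ref{sec:disc} lists what remains open. The proofs are in the appendix.

\section{Methodology}\label{sec:method}

\subsection{Background and notations}
Limits are taken as $n\to\infty$, and all parameters may depend on $n$ unless declared fixed. We write $\|\cdot\|$, $\fro{\cdot}$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, and
\[
\|A\|_{(q)}=\sup\{\inp{A}{B}:\ \rank B\le q,\ \fro B\le1\}.
\]
The orthogonal projection onto a subspace $\cS$ is $P_\cS$, and $\mathbb O_{d,r}$ is the set of $d\times r$ matrices with orthonormal columns. The constants $c,C$ may change from line to line. We often use that a standard Gaussian $p\times q$ matrix has norm at most $\sqrt p+\sqrt q+t$, and for $p\ge q$ smallest singular value at least $\sqrt p-\sqrt q-t$, each with probability at least $1-e^{-t^2/2}$.

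\subsection{Low-rank sub-Gaussian mixture}
We observe $X_i=M_{s_i^*}+E_i\in\RR^{d_1\times d_2}$, $i\in[n]$, with deterministic labels $s^*\in[K]^n$. Let $K\ge2$ and $1\le r\le d_2\le d_1$. For an integer $m\geq 1$, the parameter space $\Omega$ is defined by
\[
\rank M_k\le r,\qquad \min_{a\ne b}\fro{M_a-M_b}\ge\Delta,\qquad \min_k|\{i:s_i^*=k\}|\ge m .
\]
Put $\alpha=Km/n$ and $L_0=\log(eK/\alpha)=\log(en/m)$. The noise condition is that of \cite{LX}.

\begin{assumption}\label{as:noise}
All entries of $E_1,\dots,E_n$ are i.i.d.\ with mean zero and variance one, and $\PP(\inp{A}{E_i}\ge t)\le\exp(-t^2/(2\fro A^2))$ for all $A\ne0$ and $t>0$.
\end{assumption}

By \emph{Gaussian noise} we mean $\mathcal N(0,1)$ entries. The two losses are
\[
h(s,s^*)=|\{i:s_i\ne s_i^*\}|,\qquad \ell(s,s^*)=\sum_{i=1}^n\fro{M_{s_i}-M_{s_i^*}}^2 .
\]
Their minima over all relabelings of $s$ are $h_{\sf c}$ and $\ell_{\sf c}$. The minimax risk under Gaussian noise is
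\[
R_n=\inf_{\hat s}\sup_{\Omega}\ n^{-1}\,\EE\, h_{\sf c}(\hat s,s^*),
\]
where randomized estimators are allowed.

\subsection{Low-rank Lloyd's algorithm and its initialization}

\begin{algo}[lr-Lloyd; \citealp{LX}]\label{alg:lloyd}
The inputs are labels $\hat s^{(0)}$ and integers $r_k$ with $\rank M_k\le r_k\le r$. At step $t$, let $\hat M_k$ be a best rank-$r_k$ approximation of the average of $\{X_i:\hat s_i^{(t-1)}=k\}$, and let $\hat s^{(t)}_i$ minimize $\fro{X_i-\hat M_k}$ over $k$. Ties are broken by a fixed measurable rule.
\end{algo}

We need only upper bounds on the ranks, so one may always take $r_k=r$.

\begin{algo}[Shrunken spectral initialization]\label{alg:init}
Let $X\in\RR^{n\times d_1d_2}$ have rows ${\rm vec}(X_i)$. Let $(\lambda_j,u_j)_{j\le K}$ be the top eigenpairs of $XX^\top-d_1d_2I_n$, and let $B\in\RR^{n\times K}$ have columns $\sqrt{\lambda_j\vee0}\,u_j$. Output the labels of a constant-factor approximate K-means solution for the rows of $B$.
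\end{algo}

The last step takes polynomial time \citep{ANSW}. Correcting the diagonal of the Gram matrix is a familiar device \citep{GV,Nd,AFW}. What we need from it is a bound in the loss $\ell_{\sf c}$ that does not depend on the geometry of the centers.

\section{Minimax Optimal Clustering without Spectral Conditions}\label{sec:main}

\subsection{Iterative convergence}
Set $\psi=1$ for Gaussian noise and $\psi=L_0$ otherwise.

\begin{theorem}\label{thm:lloyd}
There are absolute constants $c_0,C>0$ such that the following holds. Suppose that Assumption~\ref{as:noise} holds and
\begin{equation}\label{eq:sep}
L:=\frac{\Delta^2}{\psi\,(L_0+rd_1/m)}\to\infty .
\end{equation}
Then, with probability at least $1-C(e^{-\Delta}+n^{-1})$, for every $\hat s^{(0)}$ with $\ell(\hat s^{(0)},s^*)\le c_0m\Delta^2$ and every $t\ge1$, Algorithm~\ref{alg:lloyd} satisfies
\[
n^{-1}h(\hat s^{(t)},s^*)\le\exp\Big(-(1-o(1))\frac{\Delta^2}{8}\Big)+2^{-t}.
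\]
\end{theorem}

\emph{Comparison with \cite{LX}.} Their initial condition is $\ell_{\sf c}=o(m\Delta^2/\kappa_0^2)$, which is stronger than ours. Their condition \eqref{eq:LX} implies \eqref{eq:sep} for Gaussian noise, and also for sub-Gaussian noise when $\log(1/\alpha)=O(Kr)$. Our theorem allows centers that are arbitrarily weak or zero, a case for which they use a modified algorithm. For $d_2=r=1$ it concerns the ordinary Lloyd's algorithm, where the analyses of \cite{LZ} and \cite{GZ} need $\Delta^2$ to grow at least linearly in $K$.

\emph{Why no eigengap is needed.} The difficulty is that $\hat M_k$ depends on $E_i$. \cite{LX} expand the singular subspaces in a series, which requires a gap. We use only that, for a fixed labeling, the estimated centers are functions of the group averages. Given these averages, the residuals still behave like fresh noise.

\subsection{Guaranteed initialization}

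\begin{theorem}\label{thm:init}
Under Assumption~\ref{as:noise} there are constants $C_1,C_2$, depending only on the K-means approximation factor, such that if
\begin{equation}\label{eq:init}
\Delta^2\ge C_1\alpha^{-1}K^2\big(1+\sqrt{d_1d_2/n}\big),
\end{equation}
then with probability at least $1-4e^{-n}$ the output of Algorithm~\ref{alg:init} satisfies
\[
\ell_{\sf c}(\hat s^{(0)},s^*)\le C_2K\big(n+\sqrt{nd_1d_2}\big)\le c_0m\Delta^2 .
\]
\end{theorem}

Thus \eqref{eq:sep} and \eqref{eq:init} give the rate $\exp(-(1-o(1))\Delta^2/8)$ in polynomial time on all of $\Omega$. For bounded $K/\alpha$ and $d_1=d_2=d$, condition \eqref{eq:init} reads $\Delta^2\gtrsim1+d/\sqrt n$. This matches the low-degree evidence of \cite{LX} that the symmetric rank-one model is hard when $\Delta^2=o(d/\sqrt n)$. On instances with large $\Lambda_{\min}$ their tensor initialization can work below \eqref{eq:init}, and Theorem~\ref{thm:lloyd} applies to it as well.

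\subsection{Minimax lower bound}
Let $m_1=m$. Let $m_2=m$ if $K\ge3$, and $m_2=n-m$ if $K=2$. Define
\[
\nu=\frac1{m_1}+\frac1{m_2},\qquad \Ig(p)=\frac{\Delta^4}{8(\Delta^2+\nu p)} .
\]
So $\nu$ is the largest value over $\Omega$ of the sum of the reciprocal sizes of two clusters, and $\Ig(p)$ is the GMM exponent in dimension $p$ \citep{CY26}.

\begin{theorem}\label{thm:lower}
If $m\to\infty$, $\limsup\alpha<1$ and $\Ig(rd_1)/L_0\to\infty$, then $R_n\ge\exp(-(1+o(1))\Ig(rd_1))$.
\end{theorem}

Suppose that $\Delta^2\gg L_0$, which is the range of the lower bound $\exp(-(1+o(1))\Delta^2/8)$ in \cite{LX}. Since $R_n$ is nonincreasing in $\Delta$, Theorem~\ref{thm:lower} shows that $R_n\le\exp(-(1-o(1))\Delta^2/8)$ forces $\Delta^2\gg rd_1/m$. In this sense \eqref{eq:ours} is optimal jointly in $n,K,\alpha,r$ and $d_1$.

\section{The Exact Exponent and a Phase Transition}\label{sec:phase}
Define
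\[
\zeta=\frac{\Delta^2}{\nu r\sqrt{d_1d_2}},\qquad
I_*=\frac{(1-\zeta^{-2})^2\,\Delta^6}{8(\Delta^2+\nu rd_1)(\Delta^2+\nu rd_2)} .
\]

\begin{theorem}\label{thm:exact}
Let $K$ be fixed, let $\alpha$ be bounded away from $0$ and $1$, and let $r=o(d_2)$.
\begin{enumerate}
\item[(a)] Suppose that $\liminf\zeta>1$. If $I_*\to\infty$, then
\[
R_n=\exp\big(-(1+o(1))I_*\big).
\]
If $I_*$ is bounded, then $R_n$ is bounded away from zero.
\item[(b)] Suppose that $\limsup\zeta<1$. Then $R_n\ge c\exp(-C\Ig(d_1d_2))$ for large $n$, with $c,C>0$ independent of $n$. If $\Ig(d_1d_2)\to\infty$, then also $R_n\le\exp(-(1-o(1))\Ig(d_1d_2))$.
\end{enumerate}
\end{theorem}

No relation between $n$, $d_1$ and $d_2$ is assumed. In case (a) we have $I_*\asymp\Ig(rd_1)$, and in case (b) we have $\Ig(d_1d_2)\le\nu r^2/8$. This gives the following.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:exact}, let $r=O(\sqrt n)$ and let $\zeta$ be bounded away from $1$. Then $R_n\to0$ if and only if $\zeta>1$ eventually and $\Delta^2\gg1+\sqrt{rd_1/n}$.
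\end{corollary}

\emph{The scale $n^{-1/4}$.} Take $r$ bounded. If $d_1\asymp d_2$, consistency requires $\Delta\gtrsim(d_1/n)^{1/2}$, as \cite{LX} suspected. For elongated matrices it does not. If $1\ll d_2\lesssim n\lesssim d_1$, consistency holds exactly when $\Delta\gg(d_1/n)^{1/4}$.

\emph{Square matrices.} If $d_1=d_2=d$, then $I_*=(\Delta^2-\nu rd)^2/(8\Delta^2)$. By Markov's inequality, all labels can be recovered with probability tending to one when, for a fixed $\varepsilon>0$,
\[
\Delta\ge(1+\varepsilon)\Big(\sqrt{2\log n}+\sqrt{2\log n+\nu rd}\Big).
\]

\emph{Origin of the formula.} Put $\beta=d_2/d_1$ and $x=\Delta^2/(\nu rd_1)$, so that $\zeta=x/\sqrt\beta$. Then
\begin{equation}\label{eq:c}
8I_*=\Delta^2\fc(x),\qquad \fc(x)=\frac{(x^2-\beta)^2}{x^2(x+1)(x+\beta)} .
\end{equation}
The function $\fc$ is known from the spiked matrix model. It is the product of the squared cosines between the true and empirical singular vectors \citep{BGN}, and $\zeta=1$ is the transition of \cite{BBP}; see \cite{Mi} for the Bayesian problem. That it governs the worst case over $\Omega$ is not immediate. The difference $M_a-M_b$ can have rank $2r$. Applying the SVD to this difference, or to each center separately, loses a factor of two in the threshold. Our upper bound uses a Krylov space generated jointly by the cluster averages.

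\section{Discussions}\label{sec:disc}
Theorem~\ref{thm:exact} does not treat $\zeta\to1$. It determines the exponent for $\zeta<1$ only up to a constant factor, and that exponent can diverge only if $r\gg\sqrt n$. The theorem is also restricted to Gaussian noise and fixed $K$. Its estimator uses $(\Delta,r,m)$ and takes exponential time. The evidence recalled after Theorem~\ref{thm:init} suggests that no polynomial-time method covers the whole range. Finally, we do not know whether the factor $\psi$ in Theorem~\ref{thm:lloyd} is needed for non-Gaussian noise when $K/\alpha\to\infty$.

\appendix

\section{Proofs of Main Theorems}
Throughout, $n$ is sufficiently large. The lemmas are proved in Appendix~\ref{sec:lemmas}.

\subsection{Proof of Theorem~\ref{thm:lloyd}}

\paragraph{Step 1: Notations.}
Write $h(s)=h(s,s^*)$ and $u(s)=\ell(s,s^*)/\Delta^2\ge h(s)$. Note that $u(s)$ is either $0$ or at least $1$. Let $\mathcal B=\{s:u(s)\le c_0m\}$, with $c_0\le1/2$. Every group of a labeling $s\in\mathcal B$ has at least $m/2$ members. Let $\bar E_k(s)$ be the average noise in group $k$, let $\hat M_k(s)$ be the center computed from $s$, and put $\Xi_k(s)=\hat M_k(s)-M_k$.

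We use the two values $\tau_1=(\Delta^2/\psi)\wedge8\log n$ and $\tau_2=\Delta^2\wedge8\log n$. Both are at least $1\vee\log K$. For $\tau\in\{\tau_1,\tau_2\}$ set
\[
b_\tau=1+nKe^{-\tau},\qquad t_\tau(s)=2\tau\,(h(s)+b_\tau).
\]
Since $\sum_se^{-\tau h(s)}\le\exp(nKe^{-\tau})$, we have
\begin{equation}\label{eq:weights}
\sum_{s\in[K]^n}e^{-t_\tau(s)}\le e^{-2\tau}.
\end{equation}
From $nK\le me^{2L_0}$, $\log n\le\log m+L_0$ and \eqref{eq:sep} we get
\begin{equation}\label{eq:small}
b_{\tau_1}\le2+\frac m{L\psi},\quad b_{\tau_2}\le2+nKe^{-\Delta^2},\quad \frac{\tau_1}{m\Delta^2}\le\frac{16}{L\psi},\quad e^{-\tau_1}\le e^{-\Delta}+n^{-8}.
\end{equation}

\paragraph{Step 2: Accuracy of the centers.}
The matrices of rank at most $2r$ and unit Frobenius norm have a $1/4$-net of size $e^{Crd_1}$ \citep[Lemma 3.1]{CP}. So for fixed $s\in\mathcal B$ and $k$, we have $\|\bar E_k(s)\|_{(2r)}^2\le C(rd_1+t)/m$ with probability at least $1-e^{-t}$. By \eqref{eq:weights}, with probability at least $1-e^{-\tau_1}$ this holds with $t=t_{\tau_1}(s)$ for all $s\in\mathcal B$ and all $k$.

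Write the average of group $k$ as $M_k+W$. Optimality of $\hat M_k$ gives $\fro{W-\Xi_k}\le\fro W$, and hence $\fro{\Xi_k}\le2\|W\|_{(2r)}$. Moreover $\fro{W-\bar E_k}\le2\Delta u(s)/m$. Using \eqref{eq:small}, we obtain for all $s\in\mathcal B$
\begin{equation}\label{eq:rho}
\max_k\big(\fro{\Xi_k(s)}+\|\bar E_k(s)\|_{(2r)}\big)\le\varrho(s)\Delta,\qquad
\varrho(s):=C\Big(\frac{u(s)}m+\frac1{L\psi}\Big)^{1/2}.
\end{equation}
For small $c_0$ we have $\varrho(s)\le1$.

\paragraph{Step 3: Decoupling.}
Put $v=1$ for Gaussian noise and $v=L_0(1+\log d_1/\log n)$ otherwise.

\begin{lemma}\label{lem:dec}
There is an event $\mathcal Q$ of probability at least $1-1/n$ with the following property. Fix $s\in\mathcal B$ and $t>0$, and let the matrices $A_1,\dots,A_n$ be measurable functions of $(\bar E_k(s))_{k\le K}$. Then
\[
\PP\Big(\mathcal Q\cap\Big\{\sum_i\inp{E_i-\bar E_{s_i}(s)}{A_i}>C\Big(vt\sum_i\fro{A_i}^2\Big)^{1/2}\Big\}\Big)\le e^{-t}.
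\]
\end{lemma}

For $s\in\mathcal B$ and $s'\in[K]^n$, apply the lemma with $A_i=\Xi_{s_i'}(s)-\Xi_{s_i^*}(s)$ and $t=t_\tau(s)+t_\tau(s')$. At most $h(s')$ of the $A_i$ are nonzero. By \eqref{eq:weights} and \eqref{eq:rho}, outside a further event of probability at most $1/n+2e^{-\tau_1}$,
\begin{equation}\label{eq:res}
\sum_i\inp{E_i-\bar E_{s_i}(s)}{A_i}\le C\varrho(s)\Delta\sqrt{v\tau}\,\big(u(s)+u(s')+b_\tau\big)
\end{equation}
for all such $s,s'$ and both values of $\tau$.

We also have $v\tau_1\le C\Delta^2$ and $v\tau_2\le C\psi\Delta^2$. For Gaussian noise, or if $d_1\le n^2$, this follows from $v\le3\psi$. Otherwise $v\tau\le8\psi\log(nd_1)\le C\psi d_1/n\le C\Delta^2$.

\paragraph{Step 4: The oracle term.}
For $0<\delta\le1/2$ let
\[
\xi_\delta=\sum_i\sum_{k\ne s_i^*}\big(2\inp{E_i}{M_k-M_{s_i^*}}-(1-\delta)\fro{M_k-M_{s_i^*}}^2\big)_+ .
\]
Integrating the tail bound of Assumption~\ref{as:noise} shows that each summand has mean at most $8\exp(-(1-\delta)^2\Delta^2/8)$. By Markov's inequality, with probability at least $1-2e^{-\Delta}$,
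\[
\xi_\delta\le8nK\exp\big(\Delta-(1-\delta)^2\Delta^2/8\big)\qquad\text{for }\delta\in\{1/2,\ L^{-1/4}\}.
\]

\paragraph{Step 5: Contraction.}
Work on the intersection of the above events. Let $s\in\mathcal B$, let $s'$ be its update, and write $u=u(s)$, $u'=u(s')$ and $D_i=M_{s_i'}-M_{s_i^*}$. Expanding $\fro{X_i-\hat M_{s_i'}}^2\le\fro{X_i-\hat M_{s_i^*}}^2$ gives
\[
\fro{D_i}^2-2\inp{E_i}{D_i}\le\fro{\Xi_{s_i^*}}^2+2\fro{D_i}\fro{\Xi_{s_i'}}+2\inp{\bar E_{s_i}}{A_i}+2\inp{E_i-\bar E_{s_i}}{A_i}.
\]
Sum over the $i$ with $s_i'\ne s_i^*$. The left side is at least $\delta\Delta^2u'-\xi_\delta$. By \eqref{eq:rho} and \eqref{eq:res},
\begin{equation}\label{eq:key}
\delta u'\le\xi_\delta/\Delta^2+C\varrho(s)\big(1+\sqrt{v\tau}/\Delta\big)(u+u'+b_\tau).
\end{equation}

Suppose first that $u>m/(L\psi)$, and take $(\delta,\tau)=(1/2,\tau_1)$. Then $u\ge1$, $b_\tau\le3u$ and $\varrho(s)\le C\sqrt{c_0}$. Also $\xi_{1/2}/\Delta^2\le m/(8\Delta^2)\le u/8$. For small $c_0$, \eqref{eq:key} gives $u'\le u/2$.

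Suppose next that $u\le m/(L\psi)$, and take $(\delta,\tau)=(L^{-1/4},\tau_2)$. The coefficient of $u+u'+b_\tau$ in \eqref{eq:key} is at most $C\delta^2$, and $\delta\Delta^2\ge1$. Therefore $u'\le u/4+A/2+1/2$, where
\[
A=CnK\exp\big(\Delta-(1-L^{-1/4})^2\Delta^2/8\big)=n\exp\big(-(1-o(1))\Delta^2/8\big).
\]
Since $u'=0$ or $u'\ge1$, it follows that $u'\le u/2+A$.

In both cases $u'\le u/2+A$. As $A\le c_0m/2$, the iterates stay in $\mathcal B$, and $h(\hat s^{(t)})\le2^{-t}c_0m+2A$. \qed

\subsection{Proof of Theorem~\ref{thm:init}}
Let $p=d_1d_2$ and let $E$ be the $n\times p$ noise matrix. Let the columns of $O$ be an orthonormal basis of the span of the vectorized centers. Put $\theta_k=O^\top{\rm vec}(M_k)$ and $A=XO=\Theta+EO$, where $\Theta$ has rows $\theta_{s_i^*}$. Pad with zeros so that $A$ has $K$ columns. Then
\[
XX^\top-pI=AA^\top+N,\qquad N=EE^\top-pI-EOO^\top E^\top .
\]
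By \citet[Theorem 4.6.1]{Ve}, with probability at least $1-4e^{-n}$ we have $\|EO\|^2\le Cn$ and $\|N\|\le C(n+\sqrt{np})$.

Weyl's inequality gives $\|BB^\top-AA^\top\|\le2\|N\|$, and this difference has rank at most $2K$. The inequality $\fro{S^{1/2}-T^{1/2}}^2\le\|S-T\|_*$ for $S,T\succeq0$ \citep{PS} yields
\[
\min_{R\in\mathbb O_{K,K}}\fro{BR-A}^2=\fro A^2+\fro B^2-2\|A^\top B\|_*\le\fro{(BB^\top)^{1/2}-(AA^\top)^{1/2}}^2\le4K\|N\| .
\]
So after a rotation, $\fro{B-\Theta}^2\le C\Psi$ with $\Psi=K(n+\sqrt{np})$. The approximate K-means solution $(\hat s,\hat\theta)$ therefore satisfies $\sum_i\|\hat\theta_{\hat s_i}-\theta_{s_i^*}\|^2\le C\Psi$.

By \eqref{eq:init}, each $\theta_k$ is within $(C\Psi/m)^{1/2}\le\Delta/4$ of a fitted center. These $K$ fitted centers are distinct, so we may relabel to have $\|\hat\theta_k-\theta_k\|\le\Delta/4$ for all $k$. Then $\|\theta_b-\theta_a\|\le\frac43\|\hat\theta_b-\theta_a\|$ for $a\ne b$, and hence $\ell(\hat s,s^*)\le C\Psi$. \qed

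\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:pl}

\paragraph{Step 1: Reduction to one label.}
This step follows \cite{G18}. Fix a small $\delta>0$, so that $f=\lfloor\delta m\rfloor\le(n-Km)\wedge(m/2)$. Give $f$ \emph{free} indices independent uniform labels in $\{1,2\}$. Fix the other labels, with $m$ indices in each of the clusters $1,\dots,K-1$ and the rest in cluster $K$.

Given $\hat s$, let $\tilde s$ be its relabeling with the fewest errors on the fixed indices. For two different permutations there is a cluster each of whose members is wrong under at least one of them. So every other relabeling makes at least $m/2\ge f$ errors. Hence $h_{\sf c}(\hat s,s^*)$ is at least the number of errors of $\tilde s$ on the free indices.

Let $D$ be a random matrix of rank at most $r$. As in \cite{CY26}, we use two centers with weighted mean zero:
\[
M_1=w_1D,\quad M_2=w_2D,\qquad w_1=\frac1{\nu m_1},\quad w_2=-\frac1{\nu m_2}.
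\]
Thus $w_1-w_2=1$. For $k\ge3$ put $M_k=5k\Delta e_1e_1^\top$. The parameters lie in $\Omega$ on the event $\mathcal D=\{\Delta\le\fro D\le2\Delta\}$.

\paragraph{Step 2: The error on one label.}

\begin{lemma}\label{lem:mix}
Let $X=\mu+Z$, where $Z$ has the standard Gaussian law $\gamma_0$ and $\mu$ is independent and square integrable. Put $J=\EE\|\EE[\mu|X]\|^2$. If $\gamma_0(\mathcal A)\ge1/2$, then
\[
\PP(X\in\mathcal A)\ge g(J):=\exp\big(-(\sqrt J+2)^2/2\big).
\]
\end{lemma}

Let $Y_N=\sqrt N D+Z$ and $J(N)=\EE\fro{\EE[D|Y_N]}^2$. The function $J$ is nondecreasing. Put $\bar N=(1+4\delta)/\nu$ and $\bar J=J(\bar N)$. Since $1/\nu+2f\le\bar N$, there is $N\in[1/\nu+f,\bar N-1]$ with $J(N+1)-J(N)\le\bar J/f$.

Fix a free index $i$ and reveal all other labels. The other observations then reduce by sufficiency to some $Y_{N'}$, with $N'\le m_1w_1^2+m_2w_2^2+f=1/\nu+f$. So we may assume that $(Y_N,X_i)$ is observed.

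Condition on $Y_N$ and center $X_i$ at $\bar M=\frac12(w_1+w_2)\EE[D|Y_N]$. Under $s_i^*=k$, the quantity $J$ of Lemma~\ref{lem:mix} for $X_i-\bar M$ equals
\[
\tfrac14\fro{\EE[D|Y_N]}^2+w_k^2\,\EE\big[\fro{\EE[D|Y_N,X_i]-\EE[D|Y_N]}^2\,\big|\,Y_N\big].
\]
The second term has mean $w_k^2(J(N+w_k^2)-J(N))\le\bar J/f$. The sets $\{\tilde s_i\ne1\}$ and $\{\tilde s_i\ne2\}$ cover the space, so one of them has measure at least $1/2$ under $\mathcal N(\bar M,I)$. The function $g$ is convex and decreasing. Lemma~\ref{lem:mix} and Jensen's inequality give
\begin{equation}\label{eq:master}
R_n\ge\frac f{2n}\,g\Big(\Big(\frac14+\frac2f\Big)\bar J\Big)-\PP(\mathcal D^c).
\end{equation}

\paragraph{Step 3: The prior.}
By passing to subsequences, we may assume that $x=\Delta^2/(\nu rd_1)$ diverges or is bounded. If it diverges, take $D$ deterministic with $\fro D=\Delta$. Then $\bar J=\Delta^2\sim8\Ig(rd_1)$, and \eqref{eq:master} gives the claim.

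If $x$ is bounded, take
\begin{equation}\label{eq:prior}
D=\sqrt{\lambda/\bar N}\,GV^\top,\qquad\lambda=(1+\delta)(1+4\delta)x,
\end{equation}
where $G$ is a standard Gaussian $d_1\times r$ matrix and $V\in\mathbb O_{d_2,r}$. Then $\EE\fro D^2=(1+\delta)\Delta^2$ and $\PP(\mathcal D^c)\le2e^{-c\delta^2rd_1}$. This is negligible in \eqref{eq:master}, because $\Delta^2\le2xrd_1/m=o(rd_1)$.

Given $V$, the rows of $Y=Y_{\bar N}$ are i.i.d.\ $\mathcal N(0,I+\lambda VV^\top)$, and
\begin{equation}\label{eq:post}
\EE[D|Y,V]=\bar N^{-1/2}\frac\lambda{1+\lambda}\,YVV^\top .
\end{equation}
For deterministic $V$ this gives $\bar J=(1+\delta)\Delta^2\lambda/(1+\lambda)\le8(1+C\delta)\Ig(rd_1)$. Insert this in \eqref{eq:master}, let $n\to\infty$, and then let $\delta\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}

\paragraph{Step 1: Lower bounds.}
We use \eqref{eq:master} and the prior \eqref{eq:prior}, now with $V$ uniformly distributed.

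\begin{lemma}\label{lem:spike}
Let $r=o(d_2)$ and let $V$ be uniform on $\mathbb O_{d_2,r}$. Given $V$, let $Y$ have $d_1$ i.i.d.\ rows with law $\mathcal N(0,I+\lambda VV^\top)$. Put $z=\lambda/\sqrt\beta$.
\begin{enumerate}
\item[(i)] If $z$ stays in a compact subset of $(1,\infty)$, then
\[
\Big(\frac\lambda{1+\lambda}\Big)^2\EE\fro{Y\,\EE[VV^\top|Y]}^2\le(1+o(1))\,\lambda rd_1\fc(\lambda).
\]
\item[(ii)] If $\limsup z<1$, then the Kullback--Leibler divergence of the law of $Y$ from the standard Gaussian law is $O(r^2z^2)$.
\end{enumerate}
\end{lemma}

Consider (a) with $I_*\to\infty$. Along a subsequence where $\zeta\to\infty$ we have $I_*\sim\Ig(rd_1)$, and Theorem~\ref{thm:lower} applies. Along a subsequence where $\zeta$ is bounded, so is $x$. Then \eqref{eq:post} and Lemma~\ref{lem:spike}(i) give
\[
\bar J\le(1+o(1))(1+\delta)\Delta^2\fc(\lambda)\le8(1+C\delta)I_* .
\]
The lower bound follows from \eqref{eq:master} as before.

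Suppose next that $I_*$ is bounded and $R_n\to0$ along a subsequence. Increase $\Delta$ until $I_*=\frac12\log(1/R_n)$. This shrinks $\Omega$, yet the new risk is at least $R_n^{1/2+o(1)}$, a contradiction.

In case (b), choose $\delta$ so that $\limsup(1+\delta)\lambda/\sqrt\beta<1$. By the I-MMSE identity \citep{GSV}, the divergence of $Y_N$ from the standard Gaussian law is $\frac12\int_0^NJ(t)\,dt$. Lemma~\ref{lem:spike}(ii) at $N=(1+\delta)\bar N$ gives $\delta\bar N\bar J\le Cr^2\zeta^2$. Hence $\bar J\le C\nu r^2\zeta^2\le C'\Ig(d_1d_2)$. Since $\nu r^2=o(rd_1)$ and $rd_1\to\infty$, the term $\PP(\mathcal D^c)$ is negligible, and \eqref{eq:master} proves the lower bound.

\paragraph{Step 2: It suffices to guess a good subspace.}
The next lemma turns a very small chance of success into an estimator. The idea of generating many candidates and testing them is that of sample compression \citep{Ash}.

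\begin{lemma}\label{lem:guess}
Let $K$ and $\rho\in(0,1)$ be fixed, and let $m\asymp n$, $I\to\infty$ and $H=o(nI)$. Suppose that a randomized rule maps a sample to a subspace $\cS\subset\RR^{d_1\times d_2}$ of dimension at most $H$. Suppose that for every parameter in $\Omega$, when the rule receives the Gaussian sample $(\rho^2M_{s_i^*}+E_i)_i$ with at most one index omitted,
\[
\PP\Big(\min_{a\ne b}\fro{P_\cS(M_a-M_b)}^2\ge8I\Big)\ge e^{-H}.
\]
Then $R_n\le\exp(-(1-o(1))I)$.
\end{lemma}

Our rules first guess all labels uniformly at random, and return $\{0\}$ if a group is empty. The guess is right with probability at least $K^{-n}=e^{-o(nI)}$. In that case the group averages, divided by $\rho^2$, are
\begin{equation}\label{eq:Y}
Y_k=M_k+\sigma_kZ_k,\qquad\sigma_a^2+\sigma_b^2\le\nu':=\rho^{-4}\frac m{m-1}\,\nu\quad(a\ne b),
\end{equation}
where the $Z_k$ are independent standard Gaussian matrices.

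For (b), output $\cS={\rm span}(Y_1,\dots,Y_K)$. Let $D=M_a-M_b$ and $W=Y_a-Y_b$. Since $\Delta\to\infty$, $\nu'\to0$ and $d_1d_2\to\infty$, with probability tending to one,
\[
\fro{P_\cS D}^2\ge\frac{\inp DW^2}{\fro W^2}\ge(1-o(1))\frac{\fro D^4}{\fro D^2+\nu'd_1d_2}.
\]
Apply Lemma~\ref{lem:guess} and then let $\rho\to1$.

\paragraph{Step 3: The upper bound in (a).}

\begin{lemma}\label{lem:krylov}
Let $K$ be fixed and $r=o(d_2)$. Let $(Y_k)$ be as in \eqref{eq:Y}, put $x'=\Delta^2/(\nu'rd_1)$, and suppose that $\liminf x'/\sqrt\beta>1$. There is a randomized map from $(Y_k)$ to a subspace $\cS$ of dimension $o(rd_2)$ such that, uniformly over $\Omega$, with probability at least $e^{-o(rd_2)}$,
\[
\min_{a\ne b}\fro{P_\cS(M_a-M_b)}^2\ge(1-o(1))\Delta^2\fc(x').
\]
\end{lemma}

Fix $\eta>0$. Since $\liminf\zeta>1$, for $\rho$ close to one the lemma applies and $\fc(x')\ge(1-\eta)\fc(x)$. Also $x\fc(x)\gtrsim x^2/(x+1)\gtrsim\beta$, so $nI_*\gtrsim rd_2$. Lemma~\ref{lem:guess} therefore applies with $I=(1-2\eta)I_*$. Let $\eta\to0$. \qed

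\section{Proofs of Technical Lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:dec}}
For Gaussian noise the residuals $E_i-\bar E_{s_i}(s)$ are independent of the group averages. Given the averages, the sum is centered normal with variance at most $\sum_i\fro{A_i}^2$. We take $\mathcal Q$ to be the whole space.

In general, put $q=4+2\log d_1/\log n$. Let $\mathcal Q$ be the event that, for every matrix position and every $l\le n$, the $l$-th largest of the $n$ squared noise values at that position is at most $2q\log(en/l)$. For one position and one $l$, this fails with probability at most
\[
\binom nl\big(2(en/l)^{-q}\big)^l\le(en/l)^{(2-q)l}\le(en)^{2-q}.
\]
So $\PP(\mathcal Q^c)\le nd_1^2(en)^{2-q}\le1/n$.

Condition on the multiset of noise values in each group of $s$ at each position. This determines $\mathcal Q$ and the $A_i$. The values are uniformly permuted, independently over groups and positions. Consider one such multiset $x_1,\dots,x_N$, where $N\ge m/2$, and put $a=1/(8\log(2en/m))$. On $\mathcal Q$,
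\[
\frac1N\sum_{l\le N}e^{ax_l^2/(2q)}\le\frac1N\sum_{l\le N}(en/l)^a\le\frac{(en/N)^a}{1-a}\le2 .
\]
So each centered coordinate $y_i$ of the permuted vector satisfies $\EE e^{\theta y_i}\le e^{Cv\theta^2}$ for all real $\theta$.

The coordinates of a uniformly permuted vector are negatively associated \citep{JP}. Hence $\EE e^{\sum\theta_iy_i}\le\prod\EE e^{\theta_iy_i}$ when all $\theta_i$ have the same sign. For general $\theta_i$, split by sign and use Cauchy--Schwarz to get $\EE e^{\sum\theta_iy_i}\le e^{2Cv\sum\theta_i^2}$. Multiply over groups and positions, and apply Chernoff's bound. \qed

\subsection{Proof of Lemma~\ref{lem:mix}}
The argument is in the spirit of the HWI inequality of \cite{OV}. Let $P$ be the law of $X$ and $\phi=\log(dP/d\gamma_0)$. The function $\phi(y)=\log\EE e^{\inp\mu y-\|\mu\|^2/2}$ is convex, and $\nabla\phi(X)=\EE[\mu|X]$. Put $H=\EE\phi(X)={\rm KL}(P\|\gamma_0)$.

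Let $X'$ have law $\gamma_0(\cdot|\mathcal A)$. Apply the inequality $W_2^2(Q,\gamma_0)\le2\,{\rm KL}(Q\|\gamma_0)$ of \cite{Ta} to both laws. It gives a coupling with $(\EE\|X-X'\|^2)^{1/2}\le\sqrt{2H}+\sqrt{2\log2}$. By convexity and Cauchy--Schwarz,
\[
\EE\phi(X')\ge H-\sqrt J\big(\sqrt{2H}+\sqrt{2\log2}\big)\ge-J/2-\sqrt{2J\log2}.
\]
By Jensen's inequality, $P(\mathcal A)=\gamma_0(\mathcal A)\,\EE e^{\phi(X')}\ge\exp(-(\sqrt J+\sqrt{2\log2})^2/2)$. \qed

\subsection{Proof of Lemma~\ref{lem:spike}}

\paragraph{Part (i).}
We may assume that $z,\beta,\lambda$ converge. Let $(\mu_j,v_j)$ be the eigenpairs of $S=Y^\top Y$, and put $\omega_j=\|V^\top v_j\|^2$. The posterior density of $V$ is a function of $\tr(SVV^\top)$. It is invariant under the reflections $I-2v_jv_j^\top$, so $\EE[VV^\top|Y]$ is diagonal in the basis $(v_j)$. Therefore
\begin{equation}\label{eq:diag}
\EE\fro{Y\,\EE[VV^\top|Y]}^2=\EE\sum_j\mu_j\,\EE[\omega_j|Y]^2\le\EE\sum_j\mu_j\omega_j^2 .
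\end{equation}

We bound $\omega_j$ by block bidiagonalization, as in \cite{BV}. Put $V_0=V$ and take the polar decomposition $YV_0=U_0A_0$. Recursively, let $V_{l+1}B_{l+1}$ be the polar decomposition of the part of $Y^\top U_l$ orthogonal to $V_0,\dots,V_l$. Let $U_{l+1}A_{l+1}$ be that of the part of $YV_{l+1}$ orthogonal to $U_0,\dots,U_l$. Then, with $B_0=0$,
\[
YV_l=U_{l-1}B_l+U_lA_l,\qquad Y^\top U_l=V_lA_l+V_{l+1}B_{l+1}.
\]
Given the past, each matrix being decomposed is standard Gaussian on the relevant orthogonal complement, except that the first carries a factor $\sqrt{1+\lambda}$. So for fixed $l\ge1$, up to errors $O_\PP(\sqrt r)$ in operator norm,
\[
A_0=\sqrt{(1+\lambda)d_1}\,I,\qquad A_l=\sqrt{d_1}\,I,\qquad B_l=\sqrt{d_2}\,I .
\]
Let $T=(S-(d_1+d_2)I)/\sqrt{d_1d_2}$, with eigenvalues $\tau_j$. Then $\|T\|=O_\PP(1)$. Since $r=o(d_2)$, up to errors $o_\PP(1)$ in operator norm,
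\[
TV_0=(z-\sqrt\beta)V_0+\sqrt{1+\lambda}\,V_1,\quad TV_1=\sqrt{1+\lambda}\,V_0+V_2,\quad TV_l=V_{l-1}+V_{l+1}\ \ (l\ge2).
\]
Using the limiting values of $z,\beta,\lambda$, define polynomials in $\tau$ by
\[
\pi_0=1,\quad\pi_1=\frac{\tau-z+\sqrt\beta}{\sqrt{1+\lambda}},\quad\pi_2=\tau\pi_1-\sqrt{1+\lambda},\quad\pi_{l+1}=\tau\pi_l-\pi_{l-1}\ \ (l\ge2).
\]
By induction, $V_l^\top v_j=\pi_l(\tau_j)V^\top v_j+o_\PP(1)$ uniformly in $j$. Since $\sum_l\|V_l^\top v_j\|^2\le1$, for each fixed $t$ and uniformly in $j$,
\[
\omega_j\le g_t(\tau_j)+o_\PP(1),\qquad g_t=\Big(\sum_{l\le t}\pi_l^2\Big)^{-1}.
\]

The sequence $(\pi_l(\tau))$ is square summable only if $\tau=y+1/y$ with $y$ real, $0<|y|<1$, and $\pi_l=\sqrt{1+\lambda}\,y^l$ for $l\ge1$. The formula for $\pi_1$ then reads $(zy-1)(\sqrt\beta\,y+1)=0$, so $y=1/z$. Hence the continuous functions $g_t$ decrease to zero everywhere except at $\tau_*=z+1/z>2$. There they decrease to
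\[
q=\frac{z^2-1}{z^2+\lambda}.
\]
By Dini's theorem the convergence is uniform on compact sets avoiding $\tau_*$. So $\omega_j=o_\PP(1)$ uniformly over the $\tau_j$ outside any fixed neighborhood of $\tau_*$. For any $\varepsilon>0$, inside a small enough neighborhood we have $\omega_j\le q+\varepsilon+o_\PP(1)$.

The compression of $T$ to the orthogonal complement of $V$ has largest eigenvalue at most $2+o_\PP(1)$. By interlacing, at most $r$ of the $\tau_j$ lie near $\tau_*$, with probability tending to one. The point $\tau_*$ corresponds to $\mu=d_1(1+\lambda)(1+\beta/\lambda)$. Finally, $\sum_j\mu_j\omega_j/(rd_1)=\fro{YV}^2/(rd_1)$ is bounded in $L^2$. This controls the remaining eigenvalues and gives uniform integrability. We conclude that
\[
\EE\sum_j\mu_j\omega_j^2\le(1+o(1))\,rd_1(1+\lambda)(1+\beta/\lambda)q^2 .
\]
Since $(\lambda+\beta)q^2/(1+\lambda)=\fc(\lambda)$, part (i) follows from \eqref{eq:diag}.

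\paragraph{Part (ii).}
Here $\lambda<1$. Let $V'$ be an independent copy of $V$, and put $R=V^\top V'$. The divergence is at most the logarithm of the second moment of the likelihood ratio. By a Gaussian integral, as in \cite{CMW}, this moment equals
\[
\EE\det(I-\lambda^2RR^\top)^{-d_1/2}\le\EE\det(I-RR^\top)^{-a},\qquad a=\frac{\lambda^2d_1}2=\frac{z^2d_2}2 .
\]
We used $1-\lambda^2t\ge(1-t)^{\lambda^2}$ on $[0,1]$. The last determinant has Wilks' distribution. It is a product of independent ${\rm Beta}(b_j,r/2)$ variables with $b_j=(d_2-r-j+1)/2$, $j\le r$ \citep[Section 8.4]{An}. The logarithm of the $(-a)$-th moment of the $j$-th factor is
\[
\int_0^{r/2}\!\!\int_0^a(\log\Gamma)''(b_j-a+u+u')\,du\,du'\le\frac{ar/2}{b_j-a-1}=O(rz^2).
\]
Sum over $j$. \qed

\subsection{Proof of Lemma~\ref{lem:guess}}
We first describe a procedure for a sample with at most one index omitted.

\paragraph{Step 1: A list of subspaces.}
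Put $\kappa=\sqrt{1-\rho^2}$. As in \cite{LWB}, use fresh standard Gaussian matrices $Z_i$ to form the two independent samples
\[
X_i'=\rho X_i+\kappa Z_i,\qquad X_i''=\kappa X_i-\rho Z_i=\kappa M_{s_i^*}+E_i''.
\]
For $j\le N$, apply the rule to $(\rho X_i'+\kappa Z_{ij})_i$, with fresh noise and fresh randomness, and call the result $\cS_j$. Let $F(X')$ be the conditional probability, given $X'$, that one such trial succeeds.

Reverse hypercontractivity \citep{Bor} states that $\EE[\phi_1(Z)\phi_2(Z')]\ge\|\phi_1\|_{1-\rho}\|\phi_2\|_{1-\rho}$ for $\rho$-correlated standard Gaussian vectors and $\phi_1,\phi_2\ge0$. For $[0,1]$-valued functions the right side is at least $(\EE\phi_1\,\EE\phi_2)^{1/(1-\rho)}$. Put $H'=(H+2I)/(1-\rho)$ and $\mathcal E=\{F<e^{-H'}\}$. Then
\[
e^{-H'}\ge\EE[F\mathbf 1_{\mathcal E}]\ge\big(e^{-H}\PP(\mathcal E)\big)^{1/(1-\rho)},
\]
so $\PP(\mathcal E)\le e^{-2I}$. Take $N=\lceil2Ie^{H'}\rceil$. Some trial succeeds with probability at least $1-2e^{-2I}$, and $\log N=o(nI)$.

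\paragraph{Step 2: Verification.}
The list is independent of $(E_i'')$. Apply the Gaussian operator norm bound to $(P_{\cS_j}E_i'')_i$ for each $j$. With probability at least $1-e^{-2I}$, every subspace $\cT$ of dimension at most $K$ contained in some $\cS_j$ satisfies
\[
\sum_i\fro{P_\cT E_i''}^2\le B:=K\big(\sqrt n+\sqrt H+\sqrt{2\log N+4I}\big)^2=o(nI).
\]
The procedure selects, measurably, such a subspace $\cT$, points $\theta_1,\dots,\theta_K\in\cT$, and labels $s$ that use each value at least $m-1$ times, subject to
\[
\min_{a\ne b}\fro{\theta_a-\theta_b}^2\ge8I,\qquad\sum_i\fro{P_\cT X_i''-\kappa\theta_{s_i}}^2\le B .
\]
If there is no solution, the output is arbitrary. Call the run \emph{good} if some trial succeeds and the noise bound holds. A good run has a solution: take a successful $j$, $\theta_k=P_{\cS_j}M_k$, $\cT={\rm span}(\theta_k)$ and $s=s^*$.

In a good run, every solution satisfies $\sum_i\fro{P_\cT M_{s_i^*}-\theta_{s_i}}^2\le4B/\kappa^2=o(nI)$. Thus each $\theta_a$ is within $o(\sqrt I)$ of some $P_\cT M_k$. The $\theta_a$ are $\sqrt{8I}$ apart, so $a\mapsto k$ is a bijection. Under this bijection, $s$ has $o(n)$ errors.

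Classify an independent observation $X=M_k+E$ by the $\theta_a$ nearest to $P_\cT X$. Given a good run, the error probability is at most
\[
K\exp\big(-(\sqrt{2I}-o(\sqrt I))^2/2\big)=e^{-(1-o(1))I}.
\]

\paragraph{Step 3: Alignment.}
We follow \cite{G17}. Run the procedure on the full sample to get reference labels. For each $i$, run it without $X_i$, permute its labels to agree best with the reference, and classify $X_i$. If both runs are good, both labelings have $o(n)$ errors, so the permutation is the correct one. Hence $X_i$ is mislabeled, relative to the permutation of the reference, with probability at most $6e^{-2I}+e^{-(1-o(1))I}$. Average over $i$. \qed

\subsection{Proof of Lemma~\ref{lem:krylov}}
We write $x,\nu$ for $x',\nu'$. Let $\varepsilon\to0$, and put
\[
T=\lceil\varepsilon^{-3}\rceil,\qquad k_*=Kr(K+1)^{2T},\qquad\tau=\beta\sqrt{r/d_2}.
\]
Since $r=o(d_2)$, we can let $\varepsilon$ decrease so slowly that $k_*=o(\sqrt{rd_2})$ and $\sqrt{r/d_2}=o(\varepsilon)$. Then
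\begin{equation}\label{eq:scales}
k_*=o(\tau d_1),\qquad k_*=o(\varepsilon d_2),\qquad\tau/\varepsilon=o(\beta).
\end{equation}

Let $\cV_0$ be the column span of an independent standard Gaussian $d_2\times Kr$ matrix $G_0$. Put $\cU_0=\{0\}$ and
\[
\cU_{t+1}=\cU_t+\sum_kY_k\cV_t,\qquad\cV_{t+1}=\cV_t+\sum_kY_k^\top\cU_{t+1}.
\]
For $t\le T$ these spaces have dimension at most $k_*$. The output $\cS$ consists of the matrices with columns in $\cU_T$ and rows in $\cV_T$. Its dimension is at most $k_*^2=o(rd_2)$.

Let $U$ and $V$ be orthonormal bases of the sums of the column spaces and of the row spaces of the $M_k$. The matrices $Q_t=U^\top P_{\cU_t}U$ and $Q_t'=V^\top P_{\cV_t}V$ increase with $t$ and lie between $0$ and $I$.

\paragraph{Step 1: The start.}
We claim that $\PP(Q_0'\succeq\varepsilon I)\ge\frac14e^{-4\varepsilon Krd_2}$. Shift the mean of $G_0$ to $2\sqrt{\varepsilon d_2}\,[V,0]$. Its shifted columns form a matrix $\bar G$ with $\sigma_{\min}(V^\top\bar G)^2\ge(4-o_\PP(1))\varepsilon d_2$ and $\|\bar G\|^2\le(1+o_\PP(1))d_2$. Since $Q_0'\succeq V^\top\bar G\bar G^\top V/\|\bar G\|^2$, the event has probability at least $1/2$ under the shifted law. The likelihood ratio has second moment at most $e^{4\varepsilon Krd_2}$, and Cauchy--Schwarz proves the claim. From now on, condition on such a $G_0$.

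\paragraph{Step 2: Gaussian conditioning.}
We use the device of \cite{Bol}. Build an orthonormal basis $B_t=[N_0,\dots,N_t]$ of $\cV_t$ by successive extension. When $N_t$ is determined, $Z_k$ has been examined only through its action on $\cV_{t-1}$ and the action of $Z_k^\top$ on $\cU_t$. Take auxiliary independent standard Gaussian matrices $\tilde Z_{k,t}$. Given the past, the matrices
\[
G_{k,t}=(I-P_{\cU_t})Z_kN_t+P_{\cU_t}\tilde Z_{k,t},\qquad k\le K,
\]
are independent and standard Gaussian. Moreover, $M_kN_t+\sigma_kG_{k,t}$ differs from $Y_kN_t$ by a matrix with columns in $\cU_t$. Put $G_k^{(t)}=[G_{k,0},\dots,G_{k,t}]$. It follows that
\begin{equation}\label{eq:inU}
\text{the columns of }M_kB_t+\sigma_kG_k^{(t)}\text{ lie in }\cU_{t+1}.
\end{equation}
All the $G_{k,t}$ with $t<T$ are disjoint column blocks of one standard Gaussian $d_1\times Kk_*$ matrix $G$. With probability tending to one,
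\[
\|G\|\le\sqrt{d_1}+C\sqrt{k_*},\qquad\|U^\top G\|\le C\sqrt{k_*}.
\]
The same construction applies to $Y_k^\top$ and a basis of $\cU_{t+1}$. It gives the analogue of \eqref{eq:inU} in $\cV_{t+1}$, with a matrix $G'$ such that $\|G'\|\le\sqrt{d_2}+C\sqrt{k_*}$ and $\|V^\top G'\|\le C\sqrt{k_*}$. The rest of the proof is deterministic on these events.

\paragraph{Step 3: Two inequalities.}
Fix a pair of centers, say $M_1$ and $M_2$. Put $D=M_1-M_2$ and $F=U^\top DV/\fro D$, so that $\fro F=1$. By pigeonhole there is $t<T$ with
\begin{equation}\label{eq:pig}
\tr\big(F(Q_{t+1}'-Q_t')F^\top\big)\le1/T .
\end{equation}
Write $Q=(Q_{t+1}+\tau I)/(1+\tau)$, $Q'=Q_{t+1}'$ and $\Lambda=Q^{-1}-I$. Then $0\preceq\Lambda\preceq I/\tau$.

If $y\in\cU_{t+1}$, then $w=U^\top y$ lies in the range of $Q_{t+1}$, and $w^\top Q_{t+1}^{+}w\le\|y\|^2$, where $+$ denotes the pseudoinverse. Since $Q\succeq Q_{t+1}$ and the two matrices commute,
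\begin{equation}\label{eq:vec}
\|\Lambda^{1/2}U^\top y\|^2\le\|y\|^2-\|w\|^2=\|(I-UU^\top)y\|^2 .
\end{equation}

Let $H_k$ be the projection onto the row space of $M_kB_t$. It has rank at most $r$; this is where we use the rank of each center separately. By \eqref{eq:inU}, the matrix
\[
(M_1B_t+\sigma_1G_1^{(t)})H_1-(M_2B_t+\sigma_2G_2^{(t)})H_2=DB_t+[G_1^{(t)},G_2^{(t)}]\begin{bmatrix}\sigma_1H_1\\-\sigma_2H_2\end{bmatrix}
\]
has columns in $\cU_{t+1}$. The last factor has squared Frobenius norm at most $r\nu$. Apply \eqref{eq:vec} to each column, then the triangle inequality and \eqref{eq:scales}:
\[
\fro{\Lambda^{1/2}U^\top DB_t}\le\sqrt{r\nu}\,\big(\|G\|+\tau^{-1/2}\|U^\top G\|\big)\le(1+o(1))\sqrt{r\nu d_1}.
\]
As $\fro D\ge\Delta$, for a deterministic $\eta=o(1)$, $\eta\ge0$, we get
\begin{equation}\label{eq:one}
\tr\big(F^\top(Q^{-1}-I)FQ_t'\big)\le(1+\eta)/x .
\end{equation}

The transposed argument uses $Q'^{-1}-I\preceq I/\varepsilon$ in place of $\Lambda$. It gives $\tr(F^\top Q_{t+1}F(Q'^{-1}-I))\le(1+\eta)\beta/x$. Since $Q\preceq Q_{t+1}+\tau I$,
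\begin{equation}\label{eq:two}
\tr\big(F^\top QF(Q'^{-1}-I)\big)\le(1+\eta)\beta/x+\tau/\varepsilon .
\end{equation}

\paragraph{Step 4: Solving the inequalities.}
Define positive numbers $a,b,\omega$ by
\[
a^2=\tr(F^\top Q^{-1}FQ_t'),\qquad b^2=\tr(F^\top QFQ'^{-1}),\qquad\omega^2=\tr(F^\top QFQ').
\]
By Cauchy--Schwarz, $\tr(FQ_t'F^\top)\le a\omega$ and $\tr(F^\top QF)\le b\omega$. So \eqref{eq:one} and \eqref{eq:two} give
\begin{equation}\label{eq:ab}
\omega\ge a-\frac{1+\eta}{xa},\qquad\omega\ge b-\frac{(1+\eta)\beta/x+\tau/\varepsilon}{b}.
\end{equation}
Next, \eqref{eq:pig} implies $\fro{F(Q'-Q_t')}\le T^{-1/2}$. Apply Cauchy--Schwarz to $Q^{-1/2}FQ_t'^{1/2}$ and $Q^{1/2}FQ'^{-1}Q_t'^{1/2}$. Their norms are $a$ and at most $b$, so
\[
ab\ge\tr(Q_t'F^\top FQ'^{-1})=1-\tr\big((Q'-Q_t')F^\top FQ'^{-1}\big)\ge1-\frac{T^{-1/2}}\varepsilon\ge1-\sqrt\varepsilon .
\]

Put $b_0=\sqrt{(x+\beta)/(x+1)}$ and $a_0=1/b_0$. A direct calculation from \eqref{eq:c} shows that
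\[
a_0-\frac1{xa_0}=b_0-\frac\beta{xb_0}=\sqrt{\fc(x)},\qquad
\frac{\sqrt{\fc(x)}}{b_0}=\frac{x^2-\beta}{x(x+\beta)}\ge\frac{1-\beta/x^2}2,\qquad b_0^2\ge\beta\vee\frac\beta x .
\]
In particular $b_0=O(\sqrt{\fc(x)})$.

If $a\ge(1+\eta)a_0$, the first bound in \eqref{eq:ab} gives $\omega\ge\sqrt{\fc(x)}$. Otherwise $b\ge(1-o(1))b_0$. The second bound and \eqref{eq:scales} then give $\omega\ge\sqrt{\fc(x)}-o(b_0)$. In both cases $\omega^2\ge(1-o(1))\fc(x)$.

Finally, $\tau=o(\beta)=o(\fc(x))$, and so
\[
\fro{P_\cS D}^2=\fro D^2\,\tr(F^\top Q_TFQ_T')\ge\Delta^2(\omega^2-\tau)\ge(1-o(1))\Delta^2\fc(x).
\]
This holds for every pair of centers on the events of Steps 1 and 2, which have probability at least $e^{-o(rd_2)}$. \qed

\end{document}
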